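\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vt}{\vartheta}
\newcommand{\E}{\mathcal E}

\begin{document}
\title[Integral Markov inequalities]{On the integral form of the Markov brothers' inequality and Bojanov's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a problem which goes back to the Markov brothers, Erd\H os and Bojanov: how large can the $k$-th derivative of a real polynomial of degree $n$ be in the mean, if the polynomial is bounded by one on $[-1,1]$? We show that the Chebyshev polynomial $T_n$ maximizes $\int_{-1}^1\Phi(|p^{(k)}|)$ for all $n$, all $k$ and all nondecreasing convex functions $\Phi$. Weighted and local versions hold as well. We then determine the least upper bound of the linear functionals $p\mapsto\int gp^{(k)}$ in terms of the distribution of $|g|$. In particular Bojanov's conjecture, that $\|p^{(k)}\|_q\le\|T_n^{(k)}\|_q\|p\|_\infty$ for all $k$ and all $1\le q\le\infty$, is proved.
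\end{abstract}

\maketitle

\section{Introduction}

Let $\P_n$ be the space of real polynomials of degree at most $n$, let $\|\cdot\|$ be the maximum norm on $[-1,1]$, and let $T_n(t)=\cos(n\arccos t)$. Chebyshev's theorem on the monic polynomial of least deviation says that $|p^{(n)}|\le T_n^{(n)}\|p\|$ for $p\in\P_n$. Two lines of research start from it. In the first one prescribes several leading coefficients, as Zolotarev and Achieser did. In the second one prescribes the size of a derivative of lower order. Here A.~Markov settled the first derivative, and in 1892 his brother V.~Markov \cite{Mar} proved that
\begin{equation}\label{markov}
\|p^{(k)}\|\le T_n^{(k)}(1)\,\|p\|,\qquad p\in\P_n,\quad 1\le k\le n,
\end{equation}
with equality only for multiples of $T_n$. The two lines are closely connected, since the extremal polynomials for the functional $p\mapsto p^{(k)}(t)$ are those of Chebyshev and Zolotarev. See Shadrin \cite{Sha} for the history and for the known proofs.

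Inequality \eqref{markov} concerns only the largest value of the derivative. The question whether $T_n$ is also extremal in the mean appeared in 1939. Erd\H os \cite{Erd} showed that among the trigonometric polynomials of degree $n$ bounded by one, $\cos n\theta$ has the longest graph, and he conjectured the same for $T_n$ on $[-1,1]$. The trigonometric result was extended to convex functions of the derivative by Calder\'on and Klein \cite{CK}. The algebraic conjecture was proved forty years after it was made, by Kristiansen \cite{Kri} and by Bojanov \cite{Bo1}. In 1982 Bojanov \cite{Bo2} obtained the case $k=1$ of
\begin{equation}\label{boj}
\|p^{(k)}\|_q\le\|T_n^{(k)}\|_q\,\|p\|,\qquad p\in\P_n,\quad 1\le q\le\infty,
\end{equation}
where $\|\cdot\|_q$ is the norm of $L_q[-1,1]$. He conjectured that \eqref{boj} holds for every $k$, see his survey \cite{Bo3}. Bojanov and Rahman \cite{BR} proved this, also for convex functions of $|p^{(k)}|$, under the additional assumption that all zeros of $p$ lie in $[-1,1]$. Further special cases, for derivatives of low order, can be found in \cite{Avv,Bo3}. To our knowledge the general conjecture has remained open. We prove it in this paper.

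The difficulty is the one met in the first line of research. By duality, \eqref{boj} is a statement about the functionals $p\mapsto\int gp^{(k)}$ with arbitrary $g$. Their extremal polynomials may lack any number of alternation points and may have nonreal critical points, just like the minimal polynomials with many prescribed coefficients. No usable explicit description of those is known. Peherstorfer \cite{Peh} overcame this for a fixed number of coefficients and $n\to\infty$: he replaced the minimal polynomial by the real part of $z^n$ divided by a Blaschke product, and deduced asymptotically sharp bounds for coefficient functionals. For \eqref{boj} we need bounds which are exact for each $n$, and there is no restriction on the number of missing alternation points.

We therefore do not try to describe the extremal polynomials. Instead we compare $p$ with the functions $\Re\{e^{-i\gamma}z^n\}$, $z=e^{i\theta}$, as Schaeffer and Duffin \cite{SD} did in their proof of \eqref{markov}. Their argument confines each pair of consecutive derivatives of $p$ to an ellipse, and we use two of these ellipses together. The one for $(p^{(k)},p^{(k+1)})$ limits the speed at which $p^{(k)}$ oscillates. The one for $(p^{(k-1)},p^{(k)})$ limits the area under each arch of $p^{(k)}$. It turns out that the best one can do under these constraints is to start at an endpoint and to run through full arches at full speed, and this is what $T_n^{(k)}$ does.

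Comparing rearrangements arch by arch with a sinusoid is a familiar method on the circle and on the line, see Korneichuk \cite{Kor} and Bojanov and Naidenov \cite{BN}. There the ellipse does not depend on the point. On an interval it does, and near the midpoint the ellipses are not nested. The comparison of single arches then produces an error. We show that this error occurs only for arches with a positive local minimum, and that it is at most one half of the smallest arch. Since each such minimum costs $p^{(k)}$ two real zeros, there are always enough unused arches of $T_n^{(k)}$ to absorb it.

The main theorem is stated in Section 2 and proved in Sections 3 and 4. In Section 5 we apply it to linear functionals and obtain \eqref{boj}.

\section{Main Theorem}

\begin{thm}\label{main}
Let $1\le k\le n$ and let $\Phi$ be a nondecreasing convex function on $[0,\infty)$. Then every $p\in\P_n$ with $\|p\|\le1$ satisfies
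\begin{equation}\label{eq-main}
\int_{-1}^1\Phi\bigl(|p^{(k)}(t)|\bigr)\,dt\le\int_{-1}^1\Phi\bigl(|T_n^{(k)}(t)|\bigr)\,dt .
\end{equation}
If $\Phi$ is strictly convex, then equality holds only for $p=\pm T_n$.
\end{thm}

No assumption is made on the zeros of $p$. Every admissible $\Phi$ has a representation
\begin{equation}\label{repr}
\Phi(y)=\Phi(0)+\int_{[0,\infty)}(y-\lambda)_+\,d\nu(\lambda),\qquad \nu\ge0,
\end{equation}
where $a_+=\max(a,0)$. Hence \eqref{eq-main} says that, at every height $\lambda$, the area above that height and under the graph of $|p^{(k)}|$ is largest for $p=T_n$. The height $\lambda=T_n^{(k)}(1)$ gives \eqref{markov}. The height $\lambda=0$ shows that $T_n^{(k-1)}$ has the largest total variation.

\section{Proofs}

The proof yields the following stronger form of \eqref{eq-main}.

\begin{thm}\label{general}
Let $k,n,\Phi$ and $p$ be as in Theorem \ref{main}.

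a) Let $\rho\ge0$ be nondecreasing and integrable on $[0,1)$, with $\rho(1/4)\le2\rho(0)$. Then
\[
\int_{-1}^1\Phi\bigl(|p^{(k)}(t)|\bigr)\rho(|t|)\,dt\le\int_{-1}^1\Phi\bigl(|T_n^{(k)}(t)|\bigr)\rho(|t|)\,dt .
\]

b) For $1/4\le a<1$,
\[
\int_a^1\Phi\bigl(|p^{(k)}(t)|\bigr)\,dt\le\int_a^1\Phi\bigl(|T_n^{(k)}(t)|\bigr)\,dt .
\]
\end{thm}

Part a) covers the weights $(1-t^2)^{-\varepsilon}$, $0\le\varepsilon<1$, and in particular the Chebyshev weight. For $k=n$ both parts follow from Chebyshev's theorem. In Sections 3 and 4 we therefore assume that $1\le k\le n-1$, and we put $d=n-k$.

\begin{notation}
For $-1<t<1$ let
\[
s=1-t^2,\qquad \sigma=1/s,\qquad \theta=\arccos(-t),\qquad Z(t)=e^{in\theta}.
\]
Thus $\Re Z=(-1)^nT_n$. Derivatives are taken with respect to $t$ unless otherwise stated. We put
\[
N_j=|Z^{(j)}|^2,\qquad W_j=\Im\bigl(\overline{Z^{(j)}}Z^{(j+1)}\bigr),\qquad \kappa_j=-\frac{N_j'}{2N_j}.
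\]
Differentiation of Chebyshev's equation gives
\begin{equation}\label{ode}
sZ^{(j+2)}-(2j+1)tZ^{(j+1)}+(n^2-j^2)Z^{(j)}=0 .
\end{equation}
\end{notation}

The next two lemmas are essentially due to Schaeffer and Duffin \cite{SD}. We include proofs of the forms which we need.

\begin{lemma}\label{lem-N}
For $0\le j\le n$ we have $W_j=K_js^{-j-1/2}$ with a constant $K_j>0$. For $1\le j\le n$ we have $N_j=s^{-j}P_j(\sigma)$, where $P_j(\sigma)=\sum_{m=0}^{j-1}b_{m}\sigma^m$ and all $b_m=b_{m,j}$ are positive.
\end{lemma}

\begin{proof}
We have $W_0=ns^{-1/2}$, and $W_{j+1}=(n^2-j^2)W_j/s$ by \eqref{ode}. This proves the first statement.

For the second, let a dot denote $d/d\theta$ and put $Y_j=Z^{(j)}\sin^j\theta$. Since $Y_{j+1}=\dot Y_j-jY_j\cot\theta$, the function $P=|Y_j|^2$ is a polynomial in $\cot\theta$. It is invariant under $\theta\mapsto\pi-\theta$, so it is a polynomial $\sum b_m\sigma^m$ in $\sigma=1+\cot^2\theta$. By \eqref{ode}, $\ddot Y_j+QY_j=0$ with $Q=n^2-j(j-1)\sigma$. Hence $\dddot P+4Q\dot P+2\dot QP=0$. The second $\theta$-derivative of $\sigma^m$ is $2m(2m+1)\sigma^{m+1}-4m^2\sigma^m$, and comparing coefficients we get
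\[
2(m+1)\bigl(n^2-(m+1)^2\bigr)b_{m+1}=(2m+1)\bigl(j(j-1)-m(m+1)\bigr)b_m .
\]
Thus $P$ has degree $j-1$ and $b_0,\dots,b_{j-1}$ have the same sign. They are positive because $P\ge0$.
\end{proof}

We shall work on the left half $(-1,0]$ of the interval, where we write $x=-t=|t|$. There, for $1\le j\le n$,
\begin{equation}\label{kappa}
\kappa_j=\beta_j\,\frac xs,\qquad \beta_j=j+\frac{\sum mb_m\sigma^m}{\sum b_m\sigma^m}\in[j,2j-1].
\end{equation}
The last quotient is a mean value of $m$, and its derivative with respect to $\log\sigma$ is the corresponding variance. So it is nondecreasing in $\sigma$. Moreover $N_j/W_j^2$ and $N_j/W_{j-1}^2$ are polynomials in $s$ with nonnegative coefficients. Hence, for $1\le j\le n$,
\begin{equation}\label{mono}
N_j,\quad \beta_j,\quad \kappa_j,\quad \frac{W_j^2}{N_j},\quad \frac{W_{j-1}^2}{N_j}\quad\text{are nonincreasing in } t\in(-1,0].
\end{equation}

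Let $\E_j(t)$ be the set of the points $\bigl(\Re\zeta Z^{(j)}(t),\Re\zeta Z^{(j+1)}(t)\bigr)$ with $|\zeta|\le1$. Since $Z^{(j+1)}=(-\kappa_j+iW_j/N_j)Z^{(j)}$, this is the ellipse
\begin{equation}\label{ell}
\E_j(t)=\Bigl\{(v,v_1):\ v^2\le N_j,\ \ |v_1+\kappa_jv|\le\frac{W_j}{\sqrt{N_j}}\sqrt{1-\frac{v^2}{N_j}}\Bigr\}.
\end{equation}

\begin{lemma}\label{lem-ell}
If $p\in\P_n$ and $\|p\|\le1$, then $(p^{(j)}(t),p^{(j+1)}(t))\in\E_j(t)$ for $0\le j\le n-1$ and $-1<t<1$.
\end{lemma}

\begin{proof}
As $W_j\ne0$, the pair equals $(\Re\zeta Z^{(j)},\Re\zeta Z^{(j+1)})$ for some $\zeta\in\mathbb C$. Suppose that $|\zeta|>1$. After division by $\pm|\zeta|$ we have $\|p\|<1$ and $\zeta=e^{-i\gamma}$ with $0\le\gamma<\pi$. The $j$-th derivative of $f=\cos(n\theta-\gamma)-p$ then has a multiple zero at $t$. We show that this is impossible.

If $\gamma=0$, then $f\in\P_n$ has $n$ simple real zeros, so the zeros of its derivatives are simple.

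Let $0<\gamma<\pi$ and regard $f$ as a function of $\theta$. At $\theta_m=(\gamma+m\pi)/n$, $0\le m\le n-1$, it has the sign $(-1)^m$. Further $\dot f(0)=n\sin\gamma$ and $\dot f(\pi)=(-1)^nn\sin\gamma$. So there are points
\[
0=\xi_0<\theta_0<\xi_1<\dots<\theta_{n-1}<\xi_n=\pi
\]
with $(-1)^m\dot f(\xi_m)>0$, and $(-1)^mf$ has a positive interior maximum on $[\xi_m,\xi_{m+1}]$. Hence $f'$ has $n$ distinct zeros in $(-1,1)$ at which $f\neq0$.

On the other hand, $f^{(n+1)}=\sin\gamma\,\Im Z^{(n+1)}$ has no zeros, because $\Re Z^{(n+1)}=0$ and $W_n\neq0$. So $f^{(m)}$ has at most $n+1-m$ zeros, counting multiplicities. Thus $f'$ has no further zeros, and $f$ has no multiple zero. For $1\le m\le n$ Rolle's theorem gives $n+1-m$ distinct zeros of $f^{(m)}$, so all its zeros are simple.
\end{proof}

\begin{notation}
We introduce the amplitude and the phase of $Z^{(k)}$,
\[
A=\sqrt{N_k},\qquad A_0=A(0),\qquad \vt(t)=\int_{-1}^t\frac{W_k}{N_k},\qquad\text{so that}\quad \vt'=\frac{K_k}{\sqrt s\,P_k(\sigma)} .
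\]
Then $Z^{(k)}$ is a unimodular constant times $Ae^{i\vt}$. Its real part is bounded, while $A\to\infty$ at $\pm1$. Therefore
\begin{equation}\label{Tphase}
|T_n^{(k)}|=A\,|\sin\vt|,\qquad \vt(0)=(d+1)\pi/2 .
\end{equation}
For the second formula note that $\vt(1)$ is a multiple of $\pi$, that $T_n^{(k)}$ has exactly $d$ zeros in $(-1,1)$, and that $\vt'$ is even. On $(-1,0]$ we put
\[
\kappa=\kappa_k,\quad \beta=\beta_k,\quad \alpha=2k-1-\beta,\quad \mu=n^2-(k-1)^2,\quad B=\frac{x\alpha}{\mu},\quad C=\frac{s\vt'}{\mu}.
\]
Note that $0\le\alpha\le k-1<\beta$ and $\mu\ge4k$. Finally, for $|\lambda|\le A(t)$ let
\[
R_\lambda=\sqrt{A^2-\lambda^2},\qquad U_\pm(\lambda,t)=-\lambda B\pm CR_\lambda .
\]
\end{notation}

Equation \eqref{ode} with $j=k-1$ becomes
\begin{equation}\label{ZZ}
Z^{(k-1)}=-(B+iC)Z^{(k)} .
\end{equation}
This gives a second description of $\E_{k-1}$:
\begin{equation}\label{ell2}
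\E_{k-1}(t)=\{(u,w):\ |w|\le A,\ \ U_-(w,t)\le u\le U_+(w,t)\}.
\end{equation}
Observe that $U_+(w,t)$ is decreasing in $w\ge0$.

By \eqref{ZZ}, for every $\gamma$ the function $w_\gamma=A\sin(\vt-\gamma)$ has the primitive $u_\gamma=-Bw_\gamma-CA\cos(\vt-\gamma)$. Thus
\begin{equation}\label{leaf}
u_\gamma=\begin{cases}U_-(w_\gamma,t),&0\le\vt-\gamma\le\pi/2,\\ U_+(w_\gamma,t),&\pi/2\le\vt-\gamma\le\pi.\end{cases}
\end{equation}
The function $u_0$ is a polynomial, since $w_0=\pm T_n^{(k)}$. As $t\to-1$ we have $\alpha\to0$, $B\to0$ and $C\to0$. Hence $CA\to-u_0(-1)$, and $U_-(\lambda,t)\to u_0(-1)$ uniformly for bounded $\lambda$. Accordingly we define $U_-(\lambda,-1)=u_0(-1)$.

Differentiating \eqref{ZZ} we obtain
\begin{equation}\label{ric}
-B'=1-C\vt'-B\kappa,\qquad C'=C\kappa-B\vt' .
\end{equation}
Since $\alpha$ is nondecreasing in $t$, we also have
\begin{equation}\label{Bprime}
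-\mu B'=\alpha-x\alpha'\le\alpha .
\end{equation}
The functions $C=K_k\sqrt s/(\mu P_k)$ and $C\vt'=K_k^2/(\mu P_k^2)$ are nondecreasing on $(-1,0]$. At $t=0$ we have $1-C\vt'=\alpha/\mu\ge0$. Consequently
\begin{equation}\label{Cbound}
C\vt'\le1,\qquad C\le C(0)\le1/\vt'(0).
\end{equation}
Finally, $R_\lambda'=-\kappa R_\lambda-\kappa\lambda^2/R_\lambda$ and \eqref{ric} yield
\begin{equation}\label{CR}
(CR_\lambda)'=-B\vt'R_\lambda-C\kappa\lambda^2/R_\lambda\le0 .
\end{equation}

The following lemma describes how the ellipse $\E_{k-1}(t)$ moves. Part c) is the central estimate.

\begin{lemma}\label{lem-U}
Let $\lambda>0$. Consider only points of $(-1,0]$ at which $A>\lambda$; they form an interval with left endpoint $-1$.

a) $U_+(\lambda,t)-\lambda t$ is nonincreasing in $t$.

b) If $\vt'R_\lambda\ge\kappa\lambda$ at a point $t_1$, then $U_-(\lambda,\cdot)$ is nondecreasing on $[-1,t_1]$.

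c) For $t_1<t_2$,
\begin{equation}\label{Uplus}
U_+(\lambda,t_2)-U_+(\lambda,t_1)\le\frac{\sqrt{(A_0^2-\lambda^2)_+}}{\vt'(0)} .
\end{equation}
If $t_2\le-1/4$, then the right-hand side may be replaced by $0$.
\end{lemma}

\begin{proof}
a) By \eqref{ric} and \eqref{CR}, $\partial_tU_+\le-\lambda B'\le\lambda$.

b) Since $N_{k+1}=A^2(\kappa^2+\vt'^2)$ and $W_k=A^2\vt'$, the inequality $\vt'R_\lambda\ge\kappa\lambda$ is equivalent to $\lambda^2\le W_k^2/N_{k+1}$. By \eqref{mono} it then holds on all of $(-1,t_1]$. There, by \eqref{ric}, \eqref{Cbound} and \eqref{CR},
\[
\partial_tU_-=\lambda(1-C\vt')+B(\vt'R_\lambda-\kappa\lambda)+C\kappa\lambda^2/R_\lambda\ge0 .
\]

c) If $k=1$, then $B=0$ and $U_+$ is nonincreasing by \eqref{CR}. Let $k\ge2$.

\emph{Step 1. If $u:=U_+(\lambda,t_2)\le0$, then $U_+(\lambda,t_1)\ge u$.} We have $(u,\lambda)\in\E_{k-1}(t_2)$. By \eqref{ell}, the highest point of $\E_{k-1}(t)$ with abscissa $u$ has the ordinate
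\[
\kappa_{k-1}|u|+\frac{W_{k-1}}{\sqrt{N_{k-1}}}\sqrt{1-\frac{u^2}{N_{k-1}}}\,.
\]
By \eqref{mono} this is defined and nonincreasing on $(-1,t_2]$. So $(u,\lambda_1)\in\E_{k-1}(t_1)$ for some $\lambda_1\ge\lambda$, and $u\le U_+(\lambda_1,t_1)\le U_+(\lambda,t_1)$.

\emph{Step 2. If $U_+>0$ and $\partial_tU_+>0$ at a point $t<0$, then $t>-1/4$ and $\lambda<A_0$.} Put
\[
\xi=R_\lambda/\lambda,\qquad \omega=x\vt',\qquad \tau=x^2/s=\sigma-1 .
\]
By \eqref{Bprime} and \eqref{CR},
\[
0<\frac\mu\lambda\,\partial_tU_+\le\alpha-\omega\Bigl(\alpha\xi+\frac\beta\xi\Bigr).
\]
Hence $\alpha>0$. As $\beta>\alpha$, we get $\omega(\xi+1/\xi)<1$. In particular
\begin{equation}\label{three}
\omega<1/2,\qquad \omega\xi<1,\qquad \omega<\xi .
\end{equation}
The condition $U_+>0$ means that $\omega\xi>\tau\alpha$, so $\tau\alpha<1$. Now \eqref{ric} and \eqref{Bprime} give
\begin{equation}\label{omega}
\omega^2/\tau=s\vt'^2=\mu+\mu B'-\tau\alpha\beta\ge4k-\alpha-\tau\alpha\beta .
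\end{equation}
The right-hand side exceeds $4k-\alpha-\beta=2k+1$. By \eqref{three} it follows that $\tau<1/(8k+4)\le1/20$, and therefore $x<1/4$.

Furthermore $\tau\beta\le2k\tau<1/4$, so that \eqref{omega} improves to
\[
\omega^2\ge\bigl(4k-\tfrac54\alpha\bigr)\tau\ge\tfrac{11}4k\tau .
\]
If $\lambda\ge A_0$, then Lemma \ref{lem-N} gives
\[
\xi^2\le\frac{A^2}{A_0^2}-1\le(1+\tau)^{2k-1}-1\le e^{2k\tau}-1\le2e^{1/4}k\tau<\tfrac{11}4k\tau\le\omega^2 .
\]
This contradicts \eqref{three}. Thus $\lambda<A_0$.

\emph{Step 3.} Suppose that $U_+(\lambda,t_2)>U_+(\lambda,t_1)$. By Step 1, $U_+(\lambda,t_2)>0$, so some point of $(t_1,t_2)$ satisfies the assumptions of Step 2. Hence $t_2>-1/4$ and $\lambda<A_0$. This proves the last statement of c), and also \eqref{Uplus} for $\lambda\ge A_0$. In particular $U_+(A_0,\cdot)$ is nonincreasing on $(-1,0)$, and by continuity on $(-1,0]$.

Finally let $\lambda<A_0$. If $B(t_1)\le B(t_2)$, then the left-hand side of \eqref{Uplus} is nonpositive by \eqref{CR}. Otherwise the monotonicity of $U_+(A_0,\cdot)$ gives
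\[
\lambda\bigl(B(t_1)-B(t_2)\bigr)\le A_0\bigl(B(t_1)-B(t_2)\bigr)\le(CR_{A_0})(t_1)-(CR_{A_0})(t_2).
\]
So the left-hand side of \eqref{Uplus} is at most
\[
\bigl[C(R_\lambda-R_{A_0})\bigr](t_2)-\bigl[C(R_\lambda-R_{A_0})\bigr](t_1)\le C(t_2)\sqrt{A_0^2-\lambda^2},
\]
and \eqref{Cbound} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{general}}

By \eqref{repr} and by continuity it suffices to prove the inequalities for $\Phi(y)=(y-\lambda)_+$ with $\lambda>0$, and for $\|p\|<1$. We put
\[
u=p^{(k-1)},\qquad w=p^{(k)},\qquad y=w/A,
\]
and we may assume that $w\not\equiv0$. Lemma \ref{lem-ell} with $j=k$, applied to $p/\|p\|$, gives $y^2+(y'/\vt')^2<1$. Therefore $|w|<A$ and
\begin{equation}\label{lip}
|\arcsin y(t)-\arcsin y(\tilde t)|\le|\vt(t)-\vt(\tilde t)|,\qquad y(-1)=0 .
\end{equation}
Lemma \ref{lem-ell} with $j=k-1$ and \eqref{ell2} give
\begin{equation}\label{ubound}
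U_-(w(t),t)\le u(t)\le U_+(w(t),t)\quad(-1<t\le0),\qquad u(-1)\ge u_0(-1).
\end{equation}

\begin{notation}
Fix $c\in(-1,0]$. For $f\ge0$ let $G_\lambda(f)=\int(f-\lambda)_+$, the integral being taken over the domain of $f$. For $\gamma\ge0$ define the \emph{arch} $h_\gamma$ on $(-1,c]$ by $h_\gamma=w_\gamma$ where $\gamma\le\vt\le\gamma+\pi$, and $h_\gamma=0$ elsewhere. We also need the half arch
\[
S(v)=A_0\sin\bigl(\vt'(0)v\bigr),\qquad 0<v<\frac{\pi}{2\vt'(0)} .
\]
Note that $\int_{\{S>\lambda\}}S$ equals the right-hand side of \eqref{Uplus}.

A \emph{sign interval} is a component $J=(a,b)$ of $\{t\in(-1,c):w(t)\ne0\}$. It has a \emph{dip} if $|w|$ has a strict local minimum in $J$. It is \emph{short} if $b<c$ and $\vt(b)-\vt(a)\le\pi$. For short $J$ we put
\[
h_J=A\sin\min\{\vt-\vt(a),\,\vt(b)-\vt\}\ \text{ on }J,\qquad h_J=0\ \text{ elsewhere}.
\]
For all other $J$ we put $h_J=h_{\vt(a)}$. In both cases $h_J$ vanishes outside $\overline J$.
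\end{notation}

For $0<\eta<1$ and $\varphi>0$ let $\chi_\eta(\varphi)=A(t)/\vt'(t)$ if $\varphi=\vt(t)$ with $t\le c$ and $\eta A(t)>\lambda$. Otherwise let $\chi_\eta(\varphi)=0$. Both $A$ and $A/\vt'=K_k^{-1}s^{(1-k)/2}P_k(\sigma)^{3/2}$ are nonincreasing on $(-1,0]$, so $\chi_\eta$ is nonincreasing. If $f=A\,g(\vt)$ on $(-1,c]$ with $0\le g\le1$, then
\begin{equation}\label{layer}
G_\lambda(f)=\int_0^1\int_{\{g>\eta\}}\chi_\eta(\varphi)\,d\varphi\,d\eta .
\end{equation}
In particular, $G_\lambda(h_\gamma)$ is nonincreasing in $\gamma$.

\begin{prop}\label{prop-one}
For every sign interval $J$ and every $\lambda>0$,
\[
\int_J(|w|-\lambda)_+\,dt\le G_\lambda(h_J)+G_\lambda(S).
\]
The last term may be omitted if $J$ has no dip or if $c\le-1/4$.
\end{prop}

\begin{proof}
Replacing $p$ by $-p$ if necessary, we assume that $w>0$ on $J=(a,b)$. Put $\gamma=\vt(a)$, and note that $y(a)=0$. If $J$ is short, then also $y(b)=0$, and $w\le h_J$ on $J$ by \eqref{lip}. So let $J$ be not short, that is, $h_J=h_\gamma$.

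For a level $\lambda>0$ at which $E=\{t\in J:w(t)>\lambda\}$ is nonempty, let $t_1=\inf E$ and $t_2=\sup E$. Then $w(t_2)\ge\lambda$, and $w(t_1)=\lambda$ unless $t_1=-1$. By \eqref{ubound},
\begin{equation}\label{ends}
u(t_1)\ge U_-(\lambda,t_1),\qquad u(t_2)\le U_+(w(t_2),t_2)\le U_+(\lambda,t_2).
\end{equation}

\emph{Step 1. If $w\ge\lambda$ on $[t_1,t_2]$, then $\int_J(w-\lambda)_+\le G_\lambda(h_\gamma)$.} This covers the case that $J$ has no dip.

Put $\delta=\vt(t_1)-\arcsin y(t_1)$. By \eqref{lip} we have $\delta\ge\gamma$, so it is enough to bound the integral by $G_\lambda(h_\delta)$. By \eqref{leaf} and \eqref{ends}, $u_\delta(t_1)=U_-(\lambda,t_1)\le u(t_1)$. This holds also for $t_1=-1$, where $\delta=0$.

Let $\vt(t_*)=\delta+\pi/2$. By \eqref{lip}, $w\le h_\delta$ between $t_1$ and $\min(t_*,t_2)$. So we may assume that $t_*<t_2$. Then $h_\delta(t_*)=A(t_*)>\lambda$. Let $t_3$ be the largest point of $[t_*,t_2]$ such that $h_\delta\ge\lambda$ on $[t_*,t_3]$.

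If $t_3=t_2$ and $w(t_2)\le h_\delta(t_2)$, then \eqref{lip}, used backwards from $t_2$, gives $w\le h_\delta$ on $[t_*,t_2]$ too, and we are done. In the remaining cases we claim that
\begin{equation}\label{claim}
u(t_2)-\lambda t_2\le u_\delta(t_3)-\lambda t_3 .
\end{equation}
Indeed, if $t_3=t_2$ and $w(t_2)>h_\delta(t_2)$, then
\[
u(t_2)\le U_+(h_\delta(t_2),t_2)=u_\delta(t_2).
\]
If $t_3<t_2$, then $h_\delta(t_3)=\lambda$ and $u_\delta(t_3)=U_+(\lambda,t_3)$, so \eqref{claim} follows from \eqref{ends} and Lemma \ref{lem-U} a). From \eqref{claim} we conclude that
\[
\int_{t_1}^{t_2}(w-\lambda)\,dt\le\int_{t_1}^{t_3}(h_\delta-\lambda)\,dt\le G_\lambda(h_\delta).
\]

\emph{Step 2. The general case.} Let $\tilde S=S$ if $c>-1/4$, and $\tilde S=0$ otherwise. Put $h=h_\gamma$ and
\[
\Delta(\lambda)=\int_J(w-\lambda)_+\,dt-G_\lambda(h)-G_\lambda(\tilde S).
\]
This function is continuous and vanishes for large $\lambda$. Suppose that $\Delta(\lambda_0)>0$ for some $\lambda_0>0$, and let $\lambda$ be a point where $\Delta$ attains its maximum on $[\lambda_0,\infty)$. Then $E\ne\emptyset$. The right derivative of $\Delta$ at $\lambda$ is nonpositive, which means that
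\begin{equation}\label{meas}
|E|\ge|\{h>\lambda\}|+|\{\tilde S>\lambda\}| .
\end{equation}

Now let $\vt(t_*)=\gamma+\pi/2$. By \eqref{lip}, $w\le h$ on the part of $J$ to the left of $t_*$. Since $\Delta(\lambda)>0$, we must have $t_*<t_2$. Hence $h(t_*)=A(t_*)\ge A(t_2)>\lambda$.

By \eqref{ode} with $j=k<n$, every critical point of $w_\gamma$ at which $w_\gamma>0$ is a strict local maximum. Therefore $\{h>\lambda\}$ is an interval. Its endpoints satisfy $a_1<t_*<b_1\le c$, and $a_1\le t_1$. By \eqref{meas}, $t_2-t_1\ge|E|\ge b_1-a_1$, so $t_2\ge b_1$.

If $b_1=c$, then equality holds throughout, and $E$ has full measure in $[t_1,t_2]$. Step 1 then gives $\Delta(\lambda)\le0$, a contradiction. Hence $b_1<c$ and $h(b_1)=\lambda$. By \eqref{leaf},
\begin{equation}\label{areah}
\int_{\{h>\lambda\}}h=U_+(\lambda,b_1)-U_-(\lambda,a_1).
\end{equation}
This includes the case $a_1=-1$, in which $\gamma=0$.

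Next we show that $U_-(\lambda,t_1)\ge U_-(\lambda,a_1)$. This is trivial if $t_1=-1$. Otherwise $w(t_1)=\lambda$ and $w'(t_1)\ge0$. But $w'=-\kappa w+Ay'\le-\kappa\lambda+\vt'R_\lambda$ at $t_1$, so Lemma \ref{lem-U} b) applies.

Since $w>0$ on $J$, it now follows from \eqref{ends}, \eqref{areah} and Lemma \ref{lem-U} c) that
\begin{align*}
\int_Ew&\le u(t_2)-u(t_1)\le U_+(\lambda,t_2)-U_-(\lambda,a_1)\\
&=\int_{\{h>\lambda\}}h+U_+(\lambda,t_2)-U_+(\lambda,b_1)\le\int_{\{h>\lambda\}}h+\int_{\{\tilde S>\lambda\}}\tilde S .
\end{align*}
Subtracting $\lambda$ times \eqref{meas} we obtain $\Delta(\lambda)\le0$. This contradiction proves the proposition.
\end{proof}

\begin{prop}\label{prop-sum}
If there are at most $M$ sign intervals, then
\[
\sum_JG_\lambda(h_J)\le\int_{\{-1<t<c,\ \vt(t)<M\pi\}}\bigl(|T_n^{(k)}|-\lambda\bigr)_+\,dt .
\]
\end{prop}

\begin{proof}
Write $\sum_Jh_J=A\,g(\vt)$. Fix $0<\eta<1$ and put $\varepsilon=\arcsin\eta$. The set $Y=\{g>\eta\}$ consists of at most $M$ intervals, each of length at most $\pi-2\varepsilon$. The first one lies to the right of $\varepsilon$, and consecutive ones are at least $2\varepsilon$ apart. We compare $Y$ with
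\[
Y^*=\bigcup_{m=0}^{M-1}\bigl(m\pi+\varepsilon,(m+1)\pi-\varepsilon\bigr).
\]
If $[0,\varphi]$ meets exactly $m\ge1$ of the intervals of $Y$, then
\[
|Y\cap[0,\varphi]|\le\min\{m(\pi-2\varepsilon),\ \varphi-(2m-1)\varepsilon\}\le|Y^*\cap[0,\varphi]| .
\]
For the second inequality, use the first entry of the minimum if $\varphi\ge m\pi-\varepsilon$, and the second entry otherwise. Since $\chi_\eta$ is nonnegative and nonincreasing, it follows that $\int_Y\chi_\eta\le\int_{Y^*}\chi_\eta$. The assertion now follows from \eqref{layer} and \eqref{Tphase}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $M_-$ be the number of sign intervals in $(-1,0)$, and let $e_-$ be the number of those which have a dip. Define $M_+$ and $e_+$ in the same way for $p(-t)$, and put $e=e_-+e_+$. For any $c$ there are at most $M_-$ sign intervals in $(-1,c)$, and at most $e_-$ of them have a dip. Propositions \ref{prop-one} and \ref{prop-sum} give
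\begin{equation}\label{half}
\int_{-1}^c(|w|-\lambda)_+\,dt\le\int_{\{-1<t<c,\ \vt<M_-\pi\}}\bigl(|T_n^{(k)}|-\lambda\bigr)_+\,dt+e_-G_\lambda(S),
\end{equation}
and the last term may be omitted if $c\le-1/4$. The same holds for $p(-t)$, with $M_+$ and $e_+$. As $|T_n^{(k)}|$ is even, this proves b).

For $0\le a<1$ put
\[
D(a)=\int_{a<|t|<1}\Bigl[(|w|-\lambda)_+-\bigl(|T_n^{(k)}|-\lambda\bigr)_+\Bigr]dt .
\]
We have just shown that
\begin{equation}\label{Da}
D(a)\le eG_\lambda(S)\ \text{ for all }a,\qquad D(a)\le0\ \text{ for }a\ge1/4 .
\end{equation}
We claim that moreover
\begin{equation}\label{D0}
D(0)\le-eG_\lambda(S).
\end{equation}

Take $c=0$ in \eqref{half}. By \eqref{Tphase}, the part of $(-1,0)$ which is left out on the right-hand side consists of $(d+1-2M_-)_+$ intervals, on each of which $\vt$ runs between two consecutive multiples of $\pi/2$. On each of them the integral of $(|T_n^{(k)}|-\lambda)_+$ is at least $G_\lambda(S)$. Indeed, this is seen by taking $\vt$ as the variable, because $A\ge A_0$ and $A/\vt'\ge A_0/\vt'(0)$. Consequently
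\[
D(0)\le(e-r)\,G_\lambda(S),\qquad r=(d+1-2M_-)_++(d+1-2M_+)_+ .
\]
It remains to show that $r\ge2e$, and for this we may assume that $e\ge1$.

Let $z$ be the number of distinct zeros of $w$ in $(-1,1)$. Then $M_-+M_+\le z+2$, so that $r\ge2(d-1-z)$. The polynomial $w'$ has at most $d-1$ zeros, and $|w|$ has at least $e$ positive local minima in $(-1,1)$.

If $z=0$, then $e\le d-1$ and hence $r\ge2e$. Let $z\ge1$. Between two consecutive zeros, $|w|$ has one more local maximum than it has local minima. Between an endpoint of $[-1,1]$ and the nearest zero it has at least as many interior local maxima as interior local minima. Thus $z-1+2e\le d-1$, and $r\ge4e-2\ge2e$. This proves \eqref{D0}.

Finally, write $\rho(v)=\rho(0)+\nu_\rho([0,v))$ for almost all $v$, where $\nu_\rho$ is a positive measure. By assumption, $\nu_\rho([0,1/4))\le\rho(0)$. By \eqref{Da} and \eqref{D0}, the left-hand side in a) minus the right-hand side equals
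\[
\rho(0)D(0)+\int_{[0,1)}D(a)\,d\nu_\rho(a)\le-\rho(0)\,eG_\lambda(S)+\rho(0)\,eG_\lambda(S)=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Inequality \eqref{eq-main} is Theorem \ref{general} a) with $\rho=1$. If $\Phi$ is strictly convex, then the measure $\nu$ in \eqref{repr} has support $[0,\infty)$. Equality in \eqref{eq-main} then forces
\[
\int_{-1}^1\bigl(|p^{(k)}|-\lambda\bigr)_+\,dt=\int_{-1}^1\bigl(|T_n^{(k)}|-\lambda\bigr)_+\,dt\qquad\text{for all }\lambda\ge0 .
\]
Hence $\|p^{(k)}\|=T_n^{(k)}(1)$, and $p=\pm T_n$ by the case of equality in \eqref{markov}.
\end{proof}

\section{Extremal problems on linear functionals and Bojanov's conjecture}

In this section $1\le k\le n$. For $f\in L_1[-1,1]$ let $f^*$ be the decreasing rearrangement of $|f|$ on $(0,2)$. We use three standard facts from \cite[Chapter 2]{BS}. The Hardy--Littlewood inequality says that $\int|fg|\le\int f^*g^*$. Hardy's lemma says that if $\int_0^af_1^*\le\int_0^af_2^*$ for all $a$, then $\int f_1^*g^*\le\int f_2^*g^*$. Ryff's theorem says that $|f|=f^*\circ\psi$ almost everywhere for some measure preserving map $\psi$ from $[-1,1]$ to $[0,2]$.

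The norm of a single functional $p\mapsto\int gp^{(k)}$ depends on $g$ in a complicated way. Its largest value for a given distribution of $|g|$, however, is explicit for every $n$.

\begin{thm}\label{func}
For $g\in L_1[-1,1]$ and $p\in\P_n$,
\begin{equation}\label{eq-func}
\Bigl|\int_{-1}^1g\,p^{(k)}\,dt\Bigr|\le\|p\|\int_0^2g^*\,\bigl(T_n^{(k)}\bigr)^*\,dv .
\end{equation}
For every prescribed $g^*$ there is a function $g$ for which equality holds with $p=T_n$.
\end{thm}

\begin{proof}
Let $\|p\|=1$. For $0<a\le2$ we have
\[
\int_0^af^*=\min_{\lambda\ge0}\Bigl\{\lambda a+\int_{-1}^1(|f|-\lambda)_+\Bigr\}.
\]
So Theorem \ref{main} gives $\int_0^a(p^{(k)})^*\le\int_0^a(T_n^{(k)})^*$. Now \eqref{eq-func} follows from the Hardy--Littlewood inequality and Hardy's lemma. For equality take $g=(g^*\circ\psi)\operatorname{sgn}T_n^{(k)}$, where $\psi$ is given by Ryff's theorem for $f=T_n^{(k)}$.
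\end{proof}

The choice $\Phi(y)=\sqrt{1+y^2}$ in Theorem \ref{main} solves the problem of Erd\H os for all derivatives.

\begin{cor}
Let $0\le j\le n-1$. Among all $p\in\P_n$ with $\|p\|\le1$, the graph of $p^{(j)}$ over $[-1,1]$ is longest for $p=\pm T_n$, and only for these.
\end{cor}

Finally we take $\Phi(y)=y^q$, and let $q\to\infty$ to include the maximum norm.

\begin{thm}\label{conj}
Bojanov's conjecture is true: for all $1\le k\le n$, $1\le q\le\infty$ and $p\in\P_n$,
\[
\|p^{(k)}\|_q\le\|T_n^{(k)}\|_q\,\|p\| .
\]
For $1<q<\infty$ equality holds only for the multiples of $T_n$.
\end{thm}

In the language of least deviation, Theorem \ref{conj} states that among the polynomials in $\P_n$ whose $k$-th derivative has a prescribed $L_q$-norm, a multiple of $T_n$ deviates least from zero. For $k=n$ this is Chebyshev's theorem, for $q=\infty$ it is V.~Markov's, and for $k=1$ it is Bojanov's.

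\end{document}
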